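\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\mrd}{\mathrm{d}}
\newcommand{\mre}{\mathrm{e}}
\newcommand{\mri}{\mathrm{i}}

\begin{document}

\title{A short proof of three axis reconstruction for the transverse ray transform of a second rank tensor field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Desai and Lionheart that a symmetric second rank tensor field on $\mathbb{R}^3$ is determined by its transverse ray transform for rotations about three orthogonal axes. The proof uses only the expansion of a square and the inversion of the scalar x-ray transform, and it yields each of the six components by one plane-by-plane filtered back-projection. The method applies to any three pairwise non-parallel axes, and to any two non-parallel axes in the potential case.
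\end{abstract}

\section{Introduction}

X-ray diffraction strain tomography leads to the transverse ray transform (TRT) of a symmetric second rank tensor field \cite{LW}. A rotation about one axis gives the component of the field along that axis by scalar tomography, so six suitable axes give the whole field \cite[Sec 5.1.6]{SBook}. Desai and Lionheart \cite[Theorem 1]{DL} proved that three orthogonal axes are enough. Adapting the method of \cite{LS}, they express part of the data as longitudinal ray transforms of planar vector fields and invert these for the curls of those fields. They then solve a coupled $3\times3$ system for the three-dimensional Fourier transforms of the off-diagonal components. Their result is extended to distributions in \cite[Sec 3]{WHCL}. A related three axis algorithm, based on a splitting into solenoidal and irrotational parts, is given in \cite{Tao}.

Here we show that scalar tomography alone is sufficient. Once the diagonal components are known, one of the measurements on each ray contains only a single unknown off-diagonal component, and we solve for its x-ray transform. No longitudinal transform or coupled system appears, and the Fourier transform is used only inside the classical scalar inversion formula. The treatment of the diagonal is that of \cite{SBook}. For orthogonal axes the expansion we use is written down in \cite[Sec 3]{DL}, and its Fourier form is used in \cite[Sec 5]{DL} in the opposite direction, to get the diagonal from the off-diagonal components. Subtracting the transform of a part already recovered, so as to leave a scalar problem, is also a known device; see for instance the recovery of the trace in \cite{SW}. What we add is the observation that these ingredients already prove the theorem.

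The proof is complete at the end of Section \ref{sec:main}. The later sections, on which it does not depend, obtain the formulae of \cite{DL} by the same method and treat coplanar axes and two axis data.

\section{Definitions and notation}

Let $\mathcal{S}(\mathbb{R}^3;S^2\mathbb{C}^3)$ be the space of fields of complex symmetric $3\times3$ matrices with Schwartz entries. For $\xi\in\mathbb{S}^2$ let $\Pi_\xi$ be the orthogonal projection onto $\xi^\perp$. The x-ray transform of a function $g\in\mathcal{S}(\mathbb{R}^3)$ and the TRT of a field $f\in\mathcal{S}(\mathbb{R}^3;S^2\mathbb{C}^3)$ are
\[
Xg(\xi,x)=\int_{-\infty}^{\infty}g(x+t\xi)\,\mrd t,\qquad
Jf(\xi,x)=\int_{-\infty}^{\infty}\Pi_\xi f(x+t\xi)\Pi_\xi\,\mrd t .
\]
We allow $x$ to be any point of the ray. For $a,b\in\mathbb{R}^3$ we write $f(a,b)$ for the function $x\mapsto\langle f(x)a,b\rangle$, and $Jf(a,b)$ for $\langle Jf(\xi,x)a,b\rangle$. The vectors $a,b$ may depend on $\xi$, but never on $x$. Since $\Pi_\xi$ fixes $\xi^\perp$,
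\begin{equation}\label{eq:basic}
Jf(a,b)=X[f(a,b)]\qquad\text{whenever } a,b\in\xi^\perp .
\end{equation}

A rotation about a unit vector $\eta$ supplies $Jf(\xi,x)$ for all $x$ and all $\xi$ on the circle $\mathbb{S}^1_\eta=\mathbb{S}^2\cap\eta^\perp$. The plane-by-plane filtered back-projection for this axis is the iterated integral
\[
R_\eta\phi(x)=\frac{1}{8\pi^2}\int_{\mathbb{S}^1_\eta}\int_{-\infty}^{\infty}|\sigma|\int_{-\infty}^{\infty}\mre^{-\mri\sigma p}\,\phi(\xi,x+p\,\xi\times\eta)\,\mrd p\,\mrd\sigma\,\mrd\xi .
\]
The only result that we need is the classical inversion formula \cite[Sec II.2]{Natterer}
\begin{equation}\label{eq:FBP}
g=R_\eta[Xg],\qquad g\in\mathcal{S}(\mathbb{R}^3).
\end{equation}
To check it, put $G(y)=\int_{\eta^\perp}\mre^{-\mri\langle y,z\rangle}g(x+z)\,\mrd z$ for $y\in\eta^\perp$. For $\phi=Xg$ the innermost integral is $G(\sigma\,\xi\times\eta)$. Polar coordinates turn $R_\eta[Xg](x)$ into $(2\pi)^{-2}\int_{\eta^\perp}G(y)\,\mrd y$, which is $g(x)$.

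As $R_\eta$ integrates over $\xi$, it needs $\phi$ only outside a finite set of directions.

\section{Relations between transforms}

In this section we express two measurements in terms of scalar x-ray transforms. Let $\eta_1,\eta_2,\eta_3$ be unit vectors and put
\[
f_{ij}=f(\eta_i,\eta_j),\qquad \xi_i=\langle\xi,\eta_i\rangle,\qquad v_{ij}=\xi_j\eta_i-\xi_i\eta_j .
\]
There is no summation over repeated indices. If $\xi\in\eta_i^\perp$ we may take $a=b=\eta_i$ in \eqref{eq:basic}. For every $\xi$ we may take $a=b=v_{ij}$, because $\langle v_{ij},\xi\rangle=\xi_j\xi_i-\xi_i\xi_j=0$. Expanding $f(v_{ij},v_{ij})$ by bilinearity, and noting that $\xi_i$ and $\xi_j$ are constant along the ray, we have proved the following.

\begin{lemma}\label{lem:relations}
Every $f\in\mathcal{S}(\mathbb{R}^3;S^2\mathbb{C}^3)$ satisfies
\begin{align}
Jf(\eta_i,\eta_i)&=Xf_{ii} &&\text{for }\xi\in\mathbb{S}^1_{\eta_i},\label{eq:axial}\\
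Jf(v_{ij},v_{ij})&=\xi_j^2\,Xf_{ii}-2\xi_i\xi_j\,Xf_{ij}+\xi_i^2\,Xf_{jj} &&\text{for }\xi\in\mathbb{S}^2.\label{eq:square}
\end{align}
\end{lemma}

\section{Main reconstruction equations}\label{sec:main}

Suppose that $(\eta_1,\eta_2,\eta_3)$ is a basis, and write $R_i=R_{\eta_i}$. By \eqref{eq:axial} and \eqref{eq:FBP}, the rotation about $\eta_i$ gives
\begin{equation}\label{eq:diag}
f_{ii}=R_i\bigl[Jf(\eta_i,\eta_i)\bigr].
\end{equation}
The diagonal components are now known everywhere, so their x-ray transforms can be computed along any ray.

Let $\{i,j,k\}=\{1,2,3\}$. For $\xi\in\mathbb{S}^1_{\eta_k}$ the left side of \eqref{eq:square} is measured, and the only unknown in that equation is $Xf_{ij}$. Since $\eta_k$ is parallel to neither $\eta_i$ nor $\eta_j$, each of $\xi_i$ and $\xi_j$ vanishes at just two points of $\mathbb{S}^1_{\eta_k}$. For all other directions on this circle we can solve for $Xf_{ij}$, and \eqref{eq:FBP} gives
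\begin{equation}\label{eq:offdiag}
f_{ij}=R_k\left[\frac{\xi_j^2\,Xf_{ii}+\xi_i^2\,Xf_{jj}-Jf(v_{ij},v_{ij})}{2\xi_i\xi_j}\right].
\end{equation}
No question of convergence arises, as the quotient equals $Xf_{ij}$ wherever it is defined. A bilinear form is determined by its values on a basis, and rescaling an axis does not change the rays. This proves the following theorem, which for an orthogonal basis is \cite[Theorem 1]{DL}.

\begin{theorem}\label{thm:main}
Let $(\eta_1,\eta_2,\eta_3)$ be any basis of $\mathbb{R}^3$. The values of $Jf(\xi,x)$ with $\xi\in\eta_1^\perp\cup\eta_2^\perp\cup\eta_3^\perp$ determine $f\in\mathcal{S}(\mathbb{R}^3;S^2\mathbb{C}^3)$ uniquely. With the axes normalized to unit length, $f$ is given explicitly by \eqref{eq:diag} and \eqref{eq:offdiag}.
\end{theorem}

For example, with the standard basis, $\xi=(\cos\theta,\sin\theta,0)$ and $\zeta=\xi\times e_3$, formula \eqref{eq:offdiag} reads
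\[
f_{12}=R_3\left[\frac{\sin^2\theta\,Xf_{11}+\cos^2\theta\,Xf_{22}-Jf(\zeta,\zeta)}{\sin2\theta}\right].
\]

\section{Alternative formulae for off-diagonal components}

Formula \eqref{eq:offdiag} uses the measurement $Jf(v_{ij},v_{ij})$, whereas the algorithm of \cite{DL} uses the mixed measurement $Jf(v_{ij},\eta_k)$. Their formulae also follow from scalar inversion.

Take the basis to be orthonormal. Let $\partial_a$ denote the derivative in $x$ along a vector $a$, and put $\partial_i=\partial_{\eta_i}$. For $\{i,j,k\}=\{1,2,3\}$, $\xi\in\mathbb{S}^1_{\eta_k}$ and $v=v_{ij}$ we have $\eta_i=\xi_i\xi+\xi_jv$ and $\eta_j=\xi_j\xi-\xi_iv$. Since $X\partial_\xi g=0$, it follows that
\[
X\partial_ig=\xi_j\,\partial_vXg,\qquad X\partial_jg=-\xi_i\,\partial_vXg .
\]
By \eqref{eq:basic}, $Jf(v,\eta_k)=\xi_jXf_{ik}-\xi_iXf_{jk}$. Applying $\partial_v$ to this equation and $\partial_v^2$ to \eqref{eq:square}, and then using \eqref{eq:FBP}, we find
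\begin{align*}
L_k&:=R_k\bigl[\partial_vJf(v,\eta_k)\bigr]=\partial_if_{ik}+\partial_jf_{jk},\\
M_k&:=R_k\bigl[\partial_v^2Jf(v,v)\bigr]=\partial_i^2f_{ii}+2\partial_i\partial_jf_{ij}+\partial_j^2f_{jj}.
\end{align*}
Hence
\begin{equation}\label{eq:alt}
2\partial_i\partial_jf_{ij}=\partial_iL_i+\partial_jL_j-\partial_kL_k=M_k-\partial_i^2f_{ii}-\partial_j^2f_{jj}.
\end{equation}
Either expression gives $f_{ij}$, by integration from $-\infty$ in $x_i$ and $x_j$. After a Fourier transform the first equality is the reconstruction formula of \cite[Sec 4]{DL}, and the second is the consistency condition of \cite[Sec 5]{DL}.

\section{Coplanar axes}

The derivation of \eqref{eq:diag} and \eqref{eq:offdiag} required only that no two axes be parallel. If the three axes lie in one plane, it remains to find the components out of that plane.

Let $\eta_1,\eta_2$ be non-parallel axes and suppose that $f_{12}$ is known. The components $f_{11}$ and $f_{22}$ are given by \eqref{eq:diag}. Complete $\eta_1,\eta_2$ to a basis by a unit vector $\eta_0$, about which no rotation is made, and extend our notation to the index $0$. For $\{i,j\}=\{1,2\}$ and $\xi\in\mathbb{S}^1_{\eta_i}$, equation \eqref{eq:basic} gives
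\[
Jf(\eta_i,v_{j0})=\xi_0Xf_{12}-\xi_jXf_{i0}.
\]
As $\xi_j$ has only two zeros on this circle,
\[
f_{i0}=R_i\left[\frac{\xi_0Xf_{12}-Jf(\eta_i,v_{j0})}{\xi_j}\right].
\]
In the same way \eqref{eq:square}, for the indices $2,0$ and $\xi\in\mathbb{S}^1_{\eta_1}$, gives the last component,
\[
f_{00}=R_1\left[\frac{Jf(v_{20},v_{20})-\xi_0^2Xf_{22}+2\xi_0\xi_2Xf_{20}}{\xi_2^2}\right].
\]
We record the outcome as a lemma.

\begin{lemma}\label{lem:two}
A field $f\in\mathcal{S}(\mathbb{R}^3;S^2\mathbb{C}^3)$ is determined by the data for two non-parallel axes $\eta_1,\eta_2$ together with the function $f_{12}$.
\end{lemma}

A third axis parallel to neither of these supplies $f_{12}$ by \eqref{eq:offdiag}, so we obtain the following.

\begin{theorem}\label{thm:general}
The data for any three pairwise non-parallel axes determine $f\in\mathcal{S}(\mathbb{R}^3;S^2\mathbb{C}^3)$ uniquely.
\end{theorem}

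\section{Insufficiency for two axes}

The failure of uniqueness for two orthogonal axes is shown in \cite[Sec 6]{DL} in the Fourier domain. We can write down such invisible fields directly for any two axes. Take $0\ne\psi\in C_0^\infty(\mathbb{R}^3)$ and define a symmetric field by
\[
f(a,b)=\partial_{a\times\eta_1}\partial_{b\times\eta_2}\psi+\partial_{b\times\eta_1}\partial_{a\times\eta_2}\psi .
\]
If $a$, $b$ and $\eta_i$ all lie in $\xi^\perp$, then $a\times\eta_i$ and $b\times\eta_i$ are multiples of $\xi$. Both terms are then derivatives along the ray, so $Jf(a,b)=0$ by \eqref{eq:basic}. Thus the data vanish for both axes. However $f(a,a)\neq0$ when $a$ is parallel to neither axis, because differentiation along a non-zero vector is injective on $C_0^\infty(\mathbb{R}^3)$. The hypothesis of Theorem \ref{thm:general} is therefore necessary as well as sufficient.

\section{Potential cases}

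Suppose that $f(a,b)=\partial_a\langle u,b\rangle+\partial_b\langle u,a\rangle$ with $u\in\mathcal{S}(\mathbb{R}^3;\mathbb{C}^3)$, and that data are given for non-parallel axes $\eta_1,\eta_2$. We begin as in \cite[Sec 7]{DL}. With $u_i=\langle u,\eta_i\rangle$ we have $f_{ii}=2\partial_{\eta_i}u_i$, so \eqref{eq:diag} gives
\[
u_i(x)=\frac12\int_{-\infty}^0f_{ii}(x+t\eta_i)\,\mrd t,\qquad i=1,2 .
\]
Then $f_{12}=\partial_{\eta_1}u_2+\partial_{\eta_2}u_1$ is known and Lemma \ref{lem:two} applies. This proves \cite[Theorem 2]{DL} without the assumption of orthogonality.

\begin{theorem}
The data for any two non-parallel axes determine a potential field $f$, with $u\in\mathcal{S}(\mathbb{R}^3;\mathbb{C}^3)$, uniquely.
\end{theorem}

\section{Conclusions and further work}

Three axis inversion of the TRT reduces to six scalar filtered back-projections, three applied directly to the data and three applied after subtracting re-projected diagonal components. Since orthogonality plays no part, this also provides the algorithm for general axes asked for in the conclusions of \cite{DL}. The number three agrees with the Kirillov--Tuy condition for sources on a curve, under which a field of rank $m$ requires $m+1$ pairwise independent ray directions in each plane \cite{KMS,MT}.

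Our statements concern exact data, and we report no numerical experiments. With noisy data the division by $\xi_i\xi_j$ in \eqref{eq:offdiag} will need regularization near four directions, as does the division by frequency coordinates in \cite{DL}. It would be useful to know how best to combine the two expressions in \eqref{eq:alt}, and which choice of axes is least sensitive to noise.

\end{document}
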